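# Short proofs for groups whose non-abelian subgroups are self-centralizing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delizia, Dietrich, Moravec and Nicotera determined the $p$-groups of maximal class in which every non-abelian subgroup contains its centralizer. We give a short direct proof of their theorem. The main point is that, in a $p$-group with this property, a subgroup acting quadratically on a normal elementary abelian subgroup of order $p^4$ must be abelian. We also give short proofs of their theorems on groups of exponent $p$, metacyclic $p$-groups, nilpotent groups and infinite supersoluble groups.

## 1. Introduction

Let $\mathfrak A$ be the class of groups $G$ such that $C_G(H)\le H$ for every non-abelian subgroup $H$. This class is subgroup closed. If $G\in\mathfrak A$, then every non-abelian subgroup contains $Z(G)$. Berkovich [1, Problem 9] proposed studying the finite $p$-groups in $\mathfrak A$.

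We write $[x,y]=x^{-1}y^{-1}xy$, and $K^m$ for the subgroup generated by the $m$-th powers in $K$. If $G$ has maximal class and order $p^n$ with $n\ge4$, put $P_i=\gamma_i(G)$ for $i\ge2$ and $P_1=C_G(P_2/P_4)$.

### Known results

The following four theorems are due to Delizia, Dietrich, Moravec and Nicotera [3]. Our main concern is the first.

**Theorem A** [3, Theorem 6.14]. *Let $G$ be a group of maximal class and order $p^n$. If $p\in\{2,3\}$ or $n\le3$, then $G\in\mathfrak A$. If $p\ge5$ and $n\ge4$, then $G\in\mathfrak A$ if and only if $P_1$ is abelian.*

**Theorem B** [3, Theorem 6.15 and Proposition 6.8].

1. *A non-abelian finite group of exponent $p$ in $\mathfrak A$ has maximal class, order at most $p^p$, and an elementary abelian subgroup of index $p$.*
2. *Every finite metacyclic $p$-group lies in $\mathfrak A$.*

**Theorem C** [3, Theorem 3.1]. *A nilpotent group in $\mathfrak A$ is abelian or finite.*

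**Theorem D** [3, Theorems 4.1 and 4.2]. *An infinite non-abelian supersoluble group $G$ lies in $\mathfrak A$ if and only if $G=A\langle x\rangle$, where*

- *$A=\langle a_1\rangle\times\dots\times\langle a_t\rangle\times\langle d\rangle$, each $a_i$ has infinite or odd order, and $d$ has order $2^h$;*
- *$x$ has order $2^n$ and inverts every element of $A$;*
- *$d^{2^{h-1}}=x^{2^{n-1}}$ if $h>0$.*

*In particular, an infinite supersoluble group in $\mathfrak A$ without involutions is abelian.*

The proofs in [3] are the only earlier ones I know. Later papers such as [4, 5] quote the results from there.

### What is new

The contribution of this paper is the proofs.

For $p\ge5$, the proof of Theorem A in [3] takes a minimal counterexample and reduces to the metabelian case. It then applies Theorems 2.10 and 3.10 of Blackburn [2], computes the degree of commutativity, and excludes three cases. The other parts of that proof use an inductive criterion for membership of $\mathfrak A$, King's presentations of metacyclic groups, the classifications of groups of order $p^4$ and of $2$-groups of maximal class, and a theorem bounding $|P_1'|$ when $p=3$.

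Our proof needs none of these, and uses no induction. The main new ingredient is Lemma 2, which holds for all finite $p$-groups in $\mathfrak A$. Lemma 3 handles both the small orders in Theorem A and the groups of exponent $p$, so Theorem B no longer depends on Theorem A. Our proofs of Theorems C and D avoid the theory of metahamiltonian groups, Zappa's theorem, and the separate treatment of groups without involutions. No result of [3] is assumed.

### Background

Let $G$ have maximal class and order $p^n$, with $n\ge4$. It is elementary that $|G:P_i|=p^i$ and $[P_i,G]=P_{i+1}$ for $1\le i\le n$, that $Z(G)=P_{n-1}$, and that every normal subgroup of $G$ inside $P_2$ is one of the $P_i$.

We quote two textbook facts, due to Blackburn [2], which hold for all such groups. The proof in [3] also uses both.

* **(F1)** If $n\le p+1$, then $G/Z(G)$ has exponent $p$ [6, Proposition 3.3.2].
* **(F2)** If $n\ge p+2$, then $[P_i,P_j]\le P_{i+j+1}$ and $P_i^{\,p}=P_{i+p-1}$ for all $i,j\ge1$ [6, Theorem 3.3.5 and Corollary 3.3.6].

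They are needed only in Section 3.

## 2. Three lemmas

Call $(x,y)$ a *basic pair* if $[x,y]$ has order $p$ and commutes with $x$ and $y$.

Every non-abelian finite $p$-group $K$ contains a basic pair. Indeed, choose $y$ whose image in $K/Z(K)$ is central of order $p$, and choose $x$ not commuting with $y$. Then $[x,y]$ is central and $[x,y]^p=[x,y^p]=1$.

**Lemma 1.** *If $(x,y)$ is a basic pair in $G\in\mathfrak A$, then $C_G(\langle x,y\rangle)$ is the abelian group $\langle x^p,y^p,[x,y]\rangle$.*

*Proof.* Since $G\in\mathfrak A$, this centralizer is the centre of $\langle x,y\rangle$. Every element of $\langle x,y\rangle$ has the form $x^iy^j[x,y]^k$. Such an element commutes with $x$ and $y$ exactly when $p$ divides $i$ and $j$. ∎

**Lemma 2.** *Let $G\in\mathfrak A$ be a finite $p$-group with a normal elementary abelian subgroup $E$ of order $p^4$. If $M\le G$ and $[E,M,M]=1$, then $M$ is abelian.*

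*Proof.* Suppose that some $x\in M$ does not centralize $E$. The endomorphism $y\mapsto[y,x]$ of $E$ has kernel $F=C_E(x)$ and image $I$, where
$$1\ne I\le F,\qquad |I|\,|F|=p^4 .$$
Let $z$ be any non-trivial element of $I$, say $z=[y,x]$ with $y\in E$. Then $(y,x)$ is a basic pair centralized by $F$, and $y^p=1$. Lemma 1 gives $F\le\langle x^p\rangle\langle z\rangle$, so
$$F=(F\cap\langle x\rangle)\langle z\rangle. \tag{1}$$
As $|F\cap\langle x\rangle|\le p$, we get $|F|\le p^2$. Hence $I=F$, and this group has order $p^2$. We may therefore choose $z$ so that $\langle z\rangle$ contains $F\cap\langle x\rangle$. Now (1) gives $|F|=p$, a contradiction.

Thus $M$ centralizes $E$. If $M$ contained a basic pair, Lemma 1 would put $E$, which has rank $4$, inside an abelian group with three generators. So $M$ is abelian. ∎

**Lemma 3.** *Let $G\in\mathfrak A$ be a non-abelian finite $p$-group with $|Z(G)|=p$ and $G^p\le Z(G)$. Then $G$ has an abelian subgroup of index $p$.*

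*Proof.* Let $N$ be a normal subgroup of order $p^2$. It is not central, so $C=C_G(N)$ has index $p$. Suppose that $C$ is non-abelian, and choose $y\in C\setminus Z(C)$ whose image in $G/Z(C)$ is central.

The map $x\mapsto[x,y]$ is a non-trivial homomorphism $C\to Z(C)$. Its image is normal in $G$, because $[x,y]^g=[x^g,y]$ for $g\in G$. The image therefore contains $Z(G)$. Choose $x\in C$ with $\langle[x,y]\rangle=Z(G)$. By Lemma 1,
$$N\le\langle x^p,y^p,[x,y]\rangle=Z(G),$$
a contradiction. ∎

Counting generators of the centre of a minimal non-abelian subgroup is an idea from [3]. The choices of commutators in Lemmas 2 and 3 also have precursors in the case analysis of [3, Theorem 6.14].

## 3. Proof of Theorem A

If $n\le3$, then every proper subgroup is abelian, so $G\in\mathfrak A$. Assume $n\ge4$.

### Necessity

Let $p\ge5$ and $G\in\mathfrak A$.

If $n\le p+1$, then (F1) and Lemma 3 give an abelian subgroup of index $p$. It contains $P_2$ and centralizes it, so it equals $P_1$.

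If $n\ge p+2$, put $E=P_{n-4}$, a normal subgroup of order $p^4$. Since $n\ge7$ and $p\ge5$, (F2) gives
$$[E,E]\le P_{2n-7}=1,\qquad E^p=P_{n+p-5}=1,\qquad [E,P_1,P_1]\le P_n=1.$$
By Lemma 2, $P_1$ is abelian.

### Sufficiency

Suppose that $P_1$ is abelian or that $p\le3$. We first check that

* **(i)** $[P_i,P_1]\le P_{i+2}$ for all $i\ge1$;
* **(ii)** every proper subgroup of $P_1$ is abelian.

Both are clear if $P_1$ is abelian. This covers $n=4$, where $P_2$ is a central subgroup of index $p$ in $P_1$. It also covers $p=2$, where $|P_1:P_1^{\,2}|=2$ by (F2), so that $P_1$ is cyclic.

There remains the case where $p=3$, $n\ge5$ and $P_1'=P_j\ne1$. Here (i) is part of (F2). Since $P_1^{\,3}=P_3$ has index $9$ in $P_1$, the group $P_1$ has two generators, and so $P_1'/[P_1',P_1]$ is cyclic. As $[P_j,P_1]\le P_{j+2}=P_j^{\,3}$, the group $P_j/P_{j+2}$ is cyclic of exponent $3$. Hence $j=n-1$, and $P_1'$ is central of order $3$. It follows that $P_1^{\,3}\le Z(P_1)$. Every maximal subgroup of $P_1$ contains $P_1^{\,3}$ with index $3$, so it is abelian. This proves (ii).

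Now let $H\le G$ be non-abelian. If $H\le P_1$, then $H=P_1$ by (ii), and $C_G(H)\le C_G(P_2)\le P_1=H$.

Otherwise choose $s\in H\setminus P_1$, so that $G=\langle s\rangle P_1$. Suppose that $s$ commutes with some $u\in P_i\setminus P_{i+1}$, where $1\le i\le n-2$. By (i), $u$ is central in $G$ modulo $P_{i+2}$. Then so is $P_i=\langle u\rangle P_{i+1}$, contrary to $[P_i,G]=P_{i+1}$. Thus $C_{P_1}(s)=Z(G)$.

The non-trivial normal subgroup $H\cap P_1$ of $H$ contains a non-trivial element of $Z(H)$. This element lies in $C_{P_1}(s)$, so it generates $Z(G)$. Therefore
$$C_G(H)\le C_G(s)=\langle s\rangle Z(G)\le H .$$
Hence $G\in\mathfrak A$, and Theorem A is proved. ∎

## 4. Proof of Theorem B

**Part 1.** Let $G\in\mathfrak A$ be non-abelian of exponent $p$ and order $p^n$. Applying Lemma 1 to any basic pair gives $|Z(G)|=p$. By Lemma 3, $G$ has an abelian subgroup $C$ of index $p$. We regard $C$ as an $\mathbb F_p$-space of dimension $n-1$.

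Take $s\notin C$, and let $\sigma$ be the linear map it induces on $C$. The nilpotent map $\sigma-1$ has kernel $Z(G)$, so it has a single Jordan block. Thus $(\sigma-1)^{n-2}\ne0$, and $G$ has class $n-1$. On the other hand, $(sc)^p=s^p=1$ for all $c\in C$, so
$$(\sigma-1)^{p-1}=1+\sigma+\dots+\sigma^{p-1}=0 .$$
Hence $n\le p$.

**Part 2.** Let $H$ be a non-abelian subgroup of a finite metacyclic $p$-group, and let $c$ centralize $H$. The group $K=H\langle c\rangle$ is metacyclic, so it has two generators. If $c\notin\Phi(K)$, then $K$ is generated by the central element $c$ and one other element, and is therefore abelian. So $c\in\Phi(K)$, which gives $K=H$. ∎

## 5. Infinite groups

The following lemma is a variant of [3, Lemma 2.2].

**Lemma 4.** *If $G\in\mathfrak A$ is non-abelian, then every homomorphism $\varphi:G\to\mathbb Z$ vanishes on $Z(G)$.*

*Proof.* Suppose that $c\in Z(G)$ and $\varphi(c)\ne0$. Choose a prime $q$ not dividing $\varphi(c)$, and put $K=\varphi^{-1}(q\mathbb Z)$. Then $G=K\langle c\rangle$, so $K$ is non-abelian. But $c\notin K$, a contradiction. ∎

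### Proof of Theorem C

Let $G\in\mathfrak A$ be nilpotent and non-abelian. Choose $y\in Z_2(G)$ and $x\in G$ with $z=[x,y]\ne1$. Put $H=\langle x,y\rangle$, so that $H'=\langle z\rangle\le Z(G)$.

Suppose that $z$ has infinite order. Then $\langle x^2,y\rangle$ is non-abelian and so contains $z$, say $z=x^{2i}y^jz^{2k}$. Taking commutators with $x$ and $y$ gives $i=j=0$. Then $z=z^{2k}$, which is impossible.

So $z$ has finite order $m$, and $x^m,y^m\in Z(H)$. By Lemma 4, every homomorphism $H\to\mathbb Z$ is trivial. Hence $H/H'$ is finite, and so is $H$.

The normalizer of a finite non-abelian subgroup $K$ of $G$ is finite, because $C_G(K)\le K$ and $\operatorname{Aut}(K)$ is finite. Since $G$ is nilpotent, the chain of successive normalizers starting at $H$ reaches $G$ in finitely many steps. So $G$ is finite. ∎

### Proof of Theorem D

Let $G\in\mathfrak A$ be infinite, supersoluble and non-abelian. Fix a normal series with cyclic factors, and note that all subgroups of $G$ are finitely generated.

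*Step 1: an abelian subgroup of index two.* The intersection of the centralizers of the factors is a nilpotent normal subgroup of finite index. It is abelian by Theorem C. A suitable power of it is a free abelian normal subgroup $L$ of finite index in $G$. The smallest non-trivial intersection of $L$ with a term of the series is an infinite cyclic normal subgroup $\langle c\rangle$ of $G$.

The subgroup $B=C_G(c)$ contains $L$ and has index at most $2$. The transfer $B\to L$ sends the central element $c$ of $B$ to $c^{|B:L|}\ne1$. Composing with a suitable coordinate of $L$ and applying Lemma 4, we see that $B$ is abelian. Hence $|G:B|=2$.

*Step 2: the centre.* Let $x\notin B$. Then $x$ inverts $c$, so $\langle c,x\rangle$ is non-abelian and
$$Z(G)\le B\cap\langle c,x\rangle=\langle c\rangle\langle x^2\rangle .$$
Now $x^2$ is central, while no non-trivial power of $c$ is central. Therefore
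$$Z(G)=\langle x^2\rangle\qquad\text{for every }x\notin B. \tag{2}$$
Fix such an $x$. Applying (2) to its odd powers gives $\langle x^{2k}\rangle=\langle x^2\rangle$ for all odd $k$. So $x$ has order $2^n$ for some $n\ge1$. In particular, $G$ contains an involution.

*Step 3: the subgroup $A$.* This step and the converse follow the end of the proof in [3].

Let $b\in B$. By (2), both $x^2$ and $(xb)^2=x^2b^xb$ generate the cyclic $2$-group $Z(G)$. Hence $b^xb=x^{4k}$ for some $k$, and $x$ inverts $bx^{-2k}$. Thus the subgroup $A=\{a\in B: a^x=a^{-1}\}$ satisfies $G=A\langle x\rangle$.

Any involution in $A$ is central in $G$, and so equals $x^{2^{n-1}}$. Hence the finitely generated abelian group $A$ has cyclic $2$-torsion, and it decomposes as stated.

*Converse.* Let $G=A\langle x\rangle$ be non-abelian and of the stated form. Then $B=A\langle x^2\rangle$ is abelian of index $2$. Any involution of $A$ lies in $\langle x\rangle\cap B=\langle x^2\rangle$, so $C_B(x)=\langle x^2\rangle$.

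A non-abelian subgroup $H$ contains an element $y=x^ia$ with $i$ odd and $a\in A$. Its square $y^2=x^{2i}$ generates $\langle x^2\rangle$. Therefore
$$C_G(H)\le C_G(y)=\langle y\rangle C_B(x)=\langle y\rangle\le H,$$
and $G\in\mathfrak A$. ∎
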